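# The error of Born's coupled equations in molecular quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Born's coupled equations describe nuclei moving on the Potential Energy Surfaces of a molecule. Sutcliffe and Woolley argued that they cannot be regarded as exact. We prove that they never give an exact bound-state energy, for any molecule and any finite masses, even when all surfaces and all couplings are kept. We then determine the size of the error for heavy nuclei. Below a fixed energy under the dissociation and ionization thresholds, each level of the coupled equations lies between the exact levels of two molecules whose nuclei are lighter by fixed positive multiples of the electron mass. No assumption is made about gaps, crossings or equilibrium structure. In terms of the Born–Oppenheimer parameter $\kappa$, the mean error is exactly of order $\kappa^4$. At a non-degenerate equilibrium the error of the lowest levels is exactly of order $\kappa^6$, and we give its coefficient.

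## 1. Introduction

> This Born–Huang expansion is, in principle, exact if the electronic basis is complete.
>
> P.-F. Loos [1]

The electronic states that carry Potential Energy Surfaces are the discrete eigenstates of the clamped-nuclei Hamiltonian, and they do not form a complete basis. Sutcliffe and Woolley [2] argued that the molecular Schrödinger equation cannot be reduced to coupled equations for nuclei on these surfaces. They left open whether adding the coupling terms nevertheless leads to the right answer.

Incompleteness alone does not decide this. A molecular eigenfunction might happen to lie in the span of the discrete states, or its missing part might be negligible beside the effects that the couplings are meant to describe. We exclude both possibilities.

- Every eigenfunction of the Coulomb Hamiltonian has components of arbitrarily high electronic energy. Hence every Born level lies strictly above the exact bound level (Theorem 1).
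- The error is bounded above and below by the effect of removing a fixed multiple of the electron mass from each nucleus (Theorem 2). This holds uniformly over the levels below a fixed energy, and conical intersections are allowed.
- For the vibrational ground state the leading coefficient of the error is explicit and strictly positive (Theorem 3).

All three statements remain true if the electronic continuum is included up to any fixed finite energy.

Earlier work is reviewed in §2, the results are proved in §3, and their limits are discussed in §4. Two technical tools are collected in the Appendix.

## 2. Origins of the problem

### 2.1 Born's expansion and its critics

Born and Oppenheimer [3] expanded about one equilibrium configuration. Born's later scheme [4] uses the clamped-nuclei eigenfunctions at every nuclear configuration $b$,

$$\Psi(b,x)=\sum_k\Phi_k(b)\,\varphi_k(b,x),\tag{1}$$

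and derives coupled equations for the $\Phi_k$. The objection in [2] starts from the continuous spectrum of the electronic Hamiltonian, regarded as a direct integral over $b$. Jecko [5] located the difficulty in the continuum of the individual clamped-nuclei operators, and Sutcliffe and Woolley subsequently stressed the same point [6]. These discussions are qualitative.

The rigorous theory of Combes, Duclos and Seiler [7] and of Klein, Martinez, Seiler and Wang [8] constructs accurate effective operators for an isolated group of surfaces. It gives upper bounds on errors. We know of no earlier lower bound for the error of (1) in a general Coulomb molecule.

### 2.2 The non-adiabatic mass

The leading non-adiabatic effect on an isolated surface is a correction to the nuclear mass tensor. It goes back to Fisk and Kirtman [9] and Bunker and Moss [10], was developed in [11, 12], and was derived mathematically for smooth interactions in [13, 14]. The resulting $\kappa^6$ error of the one-surface approximation is seen numerically in [15]. In three-body calculations the need for continuum channels has long been recognized [16].

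The form of the coefficient in Theorem 3 is what this theory would suggest. What is added here is a proof that the continuum contribution cannot vanish for any molecule, together with two-sided bounds that need no isolated surface. The mechanism is the electron–nucleus cusp [17, 18].

## 3. Quantum theory

### 3.1 The molecular Hamiltonian and Born's levels

We use atomic units. There are $N\ge1$ electrons and $A\ge2$ nuclei, with charges $Z_a>0$ and masses $M_a=m_a/h$. The $m_a$ are fixed and $h=\kappa^4$. Let $b\in\mathbb R^d$, $d=3A-3$, be mass-weighted Jacobi coordinates for the nuclei. The positions $R_a(b)$ and $x_i$ are measured from the nuclear centre of mass. The internal Hamiltonian is

$$H(h)=hT+K(b),\qquad T=-\Delta_b-\frac1{2m}\Big(\sum_i\nabla_{x_i}\Big)^2,\qquad m=\sum_am_a.\tag{2}$$

The clamped-nuclei Hamiltonian is $K=K_e+V_{nn}$, where $V_{nn}(b)$ is the nuclear repulsion and

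$$K_e(b)=T_e-\sum_{i,a}\frac{Z_a}{|x_i-R_a(b)|}+\sum_{i<j}\frac1{|x_i-x_j|},\qquad T_e=-\tfrac12\Delta_x .$$

It acts on the space $\mathfrak h$ of antisymmetric electronic functions with a fixed total spin and spin projection. We write $T=D^*D$, where $D$ consists of $d+3$ first derivatives, and $\nabla=\nabla_b$. Uniformly in $b$ we have $K_e\ge\frac12T_e-\lambda_0$ for some constant $\lambda_0$.

Let $V_0(b)$ be the bottom of the spectrum of $K(b)$, and $\Sigma(b)$ the bottom of its essential spectrum. Dilating a trial function shows that $\Sigma(b)\le V_{nn}(b)$. Put

$$V_{\min}=\inf V_0,\qquad \Sigma_{\rm ion}=\inf\Sigma,\qquad \Sigma_*=\min\Big\{\Sigma_{\rm ion},\ \liminf_{|b|\to\infty}V_0(b)\Big\}.$$

The condition $V_{\min}<\Sigma_*$ says that the clamped-nuclei molecule is bound.

We may work in the whole of $L^2(\mathbb R^d;\mathfrak h)$, or in any sector of given symmetry under rotations, inversion and permutations of identical nuclei. Let $\lambda_n(\cdot)$ denote the $n$th min–max value in the chosen sector, and set $E_n(h)=\lambda_n(H(h))$.

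For a measurable family of orthogonal projections $\Pi(b)$ on $\mathfrak h$, the *Born levels* are

$$E_n^\Pi(h)=\inf_{\dim\mathcal L=n}\ \max_{\Psi\in\mathcal L,\ \|\Psi\|=1}\langle\Psi,H(h)\Psi\rangle .\tag{3}$$

Here $\mathcal L$ consists of $H^1$ functions in the sector with $\Pi(b)\Psi(b)=\Psi(b)$ almost everywhere. For finitely many surfaces, Born's equations are the Euler–Lagrange equations of (3), in an adiabatic or a diabatic basis. Keeping *all* surfaces and couplings means taking

$$\Pi_{\rm B}(b)=\mathbf 1\big(K(b)<\Sigma(b)\big)\le\mathbf 1\big(K_e(b)\le0\big).$$

Definition (3) requires no smoothness of $\Pi$.

A *cut-off* is an operator $\Gamma(b)=\gamma(b,K_e(b))$, where $\gamma(b,\lambda)$ is real and smooth, has bounded derivatives of all orders for $\lambda\ge-\lambda_0-1$, and is independent of $\lambda$ for large $\lambda$. Examples are $g(K_e)$ and $g(K)$ with $g$ smooth and eventually constant, and scalar functions of $b$. Cut-offs commute with $K$ and with one another. By Lemma A, $\Gamma_j=[D_j,\Gamma]$ and $\Gamma_{jj}=[D_j,\Gamma_j]$ are bounded, and

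$$[T,\Gamma]=-\sum_j\big(2\Gamma_jD_j+\Gamma_{jj}\big).\tag{4}$$

### 3.2 The spectrum of the electronic Hamiltonian

The operator $H^{\rm elec}=\int^\oplus K(b)\,db$ is self-adjoint [19, Theorem XIII.85]. In [2] the continuity of its spectrum is inferred from the fact that the spectrum fills a half-line. That does not exclude a flat surface, which would give an eigenvalue. We shall need this point, so we prove it.

**Proposition 1.** *If $\mathcal N\subset(-\infty,\Sigma_{\rm ion})$ has Lebesgue measure zero, then the spectrum of $K(b)$ misses $\mathcal N$ for almost every $b$. Thus $H^{\rm elec}$ is purely absolutely continuous below $\Sigma_{\rm ion}$.*

*Proof.* Fix a configuration $\omega$ without nuclear collisions. By scaling, $K(\rho\omega)$ is unitarily equivalent to $\rho^{-2}T_e+\rho^{-1}(K(\omega)-T_e)$, which is an analytic family in $\rho>0$. Locally, its eigenvalues near any $E<\Sigma_{\rm ion}$ are therefore given by finitely many analytic functions of $\rho$ [20, Chapter VII].

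The set of $\rho$ near which one of these functions is identically $E$ is open and closed in $(0,\infty)$. It contains no small $\rho$, because $K\ge V_{nn}-\lambda_0$. So it is empty, and no branch is constant. The inverse image of a null set under a non-constant analytic function is null. A countable covering and Fubini's theorem finish the proof. ∎

### 3.3 The cusp and the electronic continuum

**Theorem 1.** *Let $h>0$ be arbitrary, and let $\Psi\neq0$ be any eigenfunction of $H(h)$. For almost every $b$,*

$$\mathbf 1\big(K_e(b)>\Lambda\big)\Psi(b)\ne0\quad\text{for every real }\Lambda .$$

*Consequently, if $\Pi\le\mathbf 1(K_e\le\Lambda)$ for some $\Lambda$, then $E_n^\Pi(h)>E_n(h)$ for every level below the essential spectrum. In particular this holds for $\Pi_{\rm B}$.*

*Proof.* Work near a point at which electron 1 meets nucleus $a$ and no other particles coincide. Put $x=x_1-R_a(b)$, and let $y$ denote $b$ and the other electronic coordinates. By Appendix B, a non-zero spin component of $\Psi$ has an expansion $\sum_{k\ge l}\Psi_k$. Here $\Psi_k$ is homogeneous of degree $k$ in $x$ and analytic in $y$, with $l\ge0$ and $\Psi_l\not\equiv0$. A homogeneous function of degree $k$ is called *anomalous* if its parity is $(-1)^{k+1}$, opposite to that of a polynomial.

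In these coordinates

$$H=-\frac1{2\mu}\Delta_x-\frac{Z_a}{|x|}+\cdots,\qquad \mu=\frac{M_a}{M_a+1}.$$

The omitted terms are constant-coefficient derivatives $\partial_x\partial_y$ and $\partial_y^2$, and an analytic potential.

The terms of degree $l-2$ in the eigenvalue equation give $\Delta_x\Psi_l=0$, so $\Psi_l$ is a polynomial in $x$. The anomalous terms of degree $l-1$ give the cusp condition

$$(\Delta_x\Psi_{l+1})^{\rm an}=-2\mu Z_a\Psi_l/|x| .$$

Now apply $K_e(b)$, in which the coefficient of $\Delta_x$ is $-\frac12$. The expansion of $K_e\Psi$ starts at degree $l-1$, with anomalous part

$$(\mu-1)Z_a\Psi_l/|x|.$$

Since $\mu\ne1$, analyticity shows that this is not identically zero in the electronic variables, for almost every $b$ in the neighbourhood. By Lemma B, $\Psi(b)$ is not in the domain of all powers of $K_e(b)$. Its spectral support is therefore unbounded. Countably many such neighbourhoods cover the collision-free configurations.

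For the second assertion take $G=g(K_e)$, with $0\le g\le1$, $g=0$ on $(-\infty,\Lambda]$ and $g=1$ on $[\Lambda+1,\infty)$. Since $G\Pi=0$,

$$E_n^\Pi(h)\ge\lambda_n\big(H(h)+G^2\big)\ge E_n(h).\tag{5}$$

Suppose the last two are equal. In the span of the first $n$ eigenvectors of $H+G^2$, choose a unit vector $\Psi$ orthogonal to the first $n-1$ eigenvectors of $H$. Then

$$E_n\le\langle\Psi,H\Psi\rangle\le E_n-\|G\Psi\|^2 .$$

So $\Psi$ is an eigenvector of $H$ with $G\Psi=0$, contrary to the first assertion. ∎

The same mechanism shows that every nuclear displacement couples every discrete electronic state to the continuum.

**Lemma 1.** *Let $\varphi$ be an eigenvector of $K(b)$ with eigenvalue below $\Sigma(b)$. Let $0\ne\omega\in\mathbb R^d$ and $W=\omega\cdot\nabla K_e$. Then the spectral support of $W\varphi\in H^{-1}$ with respect to $K_e(b)$ is unbounded above. For $G$ as in (5) with $\Lambda\ge0$, we have $(\omega\cdot\nabla G)\varphi\ne0$.*

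*Proof.* Choose $a$ with $v=R_a(\omega)\ne0$. Near a simple coalescence of electron 1 with nucleus $a$, the leading term $\varphi_l$ of $\varphi$ is a non-zero harmonic polynomial in $x$, as above. Also $W=-Z_a\,v\cdot x/|x|^3$ plus an analytic function.

The leading term of $W\varphi$ is thus $-Z_a(v\cdot x)\varphi_l/|x|^3$. It has degree $l-2$ and parity $(-1)^{l+1}$, so it is anomalous, and Lemma B gives the first assertion.

If $K_e\varphi=e\varphi$, then $e<0$. By Appendix A,

$$(\omega\cdot\nabla G)\varphi=g(K_e)(K_e-e)^{-1}W\varphi,$$

which is therefore non-zero. ∎

### 3.4 Estimates for the eigenfunctions

From now on fix

$$V_{\min}<E_*<E'<E''<E_1<\Sigma_* .$$

A cut-off $G$ is called *high* if it commutes with the symmetries, $0\le G\le1$, and $K\ge E''$ on its range. The operator $G$ of (5) is high when $\Lambda\ge0$.

Let $F_0=f(K)$, where $0\le f\le1$, $f=1$ on $(-\infty,E_1]$, and the support of $f$ lies strictly below $\Sigma_*$. Then $F_0(b)$ is norm continuous, has bounded finite rank, and vanishes outside a compact set of collision-free configurations. Hence $F_0(1-\Delta_b)^{-1/2}$ is compact. Since $K\ge E_1-CF_0^2$, the spectrum of $H(h)+sG^2$ below $E_1$ is discrete for all $s\ge0$.

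Let $G$ be high, $0\le s\le S$ and $h\le1$. Let $\Psi$ be a normalized eigenvector of $H(h)+sG^2$ with eigenvalue $E\le E'$. Then

$$\|\nabla_x\Psi\|\le C,\qquad h\|D\Psi\|^2\le E-V_{\min}.\tag{6}$$

Constants may depend on the cut-offs and on $S$, but not on $h$, $s$ or $\Psi$.

**Lemma 2.**

*(a) If $\Gamma$ is a cut-off with $K\ge E+\delta$ on its range, $\delta>0$, then*

$$\|\Gamma\Psi\|+h^{1/2}\|D\Gamma\Psi\|\le C_\delta h\|[T,\Gamma]\Psi\|\le C_\delta' h(\|D\Psi\|+1).$$

*In particular $\|\Gamma\Psi\|=O(h^{1/2})$ and $\|D\Gamma\Psi\|=O(1)$.*

*(b) $\|D\Psi\|\to\infty$ as $h\to0$, uniformly over all such $\Psi$.*

*(c) If $G$ is the cut-off of (5) with $\Lambda\ge0$, then $\|G\Psi\|\ge c\,h\|D\Psi\|$ for small $h$, with $c>0$.*

*Proof.* (a) We have

$$(H(h)+sG^2-E)\Gamma\Psi=h[T,\Gamma]\Psi .\tag{7}$$

Take the scalar product with $\Gamma\Psi$, and use (4) and (6).

(b) Otherwise there is a sequence $h_k\to0$ along which $\Psi_k$ is bounded in $H^1$. We may assume that $\Psi_k$ converges weakly to some $\Psi$ and that the eigenvalues converge to some $E$. By (a), $(1-F_0)\Psi_k\to0$ and $G\Psi_k\to0$. By compactness $F_0\Psi_k$ converges strongly, so $\Psi\neq0$. Passing to the limit in the equation gives $K(b)\Psi(b)=E\Psi(b)$ almost everywhere. This contradicts Proposition 1.

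(c) *Step 1: an electronic inequality.* Fix a collision-free $b_0$, and put $L_t=1+t+T_e$. We claim that

$$\|\eta\|\le C\Big(\|L_t^{-1}(t+K(b_0)-E)\eta\|+\|L_t^{-1}(\omega\cdot\nabla G)(b_0)\eta\|\Big)\tag{8}$$

for all $\eta\in\mathfrak h$, $t\ge0$, $|\omega|=1$ and $E\in[V_{\min},E']$.

If not, the bracket tends to zero along a sequence of unit vectors $\eta_k$ and parameters $t_k,\omega_k,E_k$. Since $L_t^{-1}(t+K-E)=1+O(t^{-1/2})$ in norm, the $t_k$ are bounded, and we may assume that the parameters converge. The limit $E-t$ lies below $\Sigma(b_0)$. A subsequence of $\eta_k$ therefore converges to a unit eigenvector $\varphi$ of $K(b_0)$, and $(\omega\cdot\nabla G)\varphi=0$. This contradicts Lemma 1.

*Step 2: freezing the coefficients.* Write $\|u\|_-=\|(1-h\Delta_b+T_e)^{-1}u\|$. Let $w\in H^1$ be supported in a small ball about $b_0$. Take its Fourier transform in $b$, and apply (8) with $t=h|p|^2$, $\omega=p/|p|$ and $\eta=|p|\hat w(p)$. Plancherel's theorem gives

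$$\|\nabla w\|\le C\Big(\|(-h\Delta_b+K-E)\nabla w\|_-+\|\nabla G\cdot\nabla w\|_-\Big),\tag{9}$$

at first with $K$ and $\nabla G$ evaluated at $b_0$. Both $(1+T_e)^{-1}K(b)$ and $\nabla G(b)$ are norm continuous in $b$. If the ball is small enough, independently of $h$, the errors made in restoring their dependence on $b$ can be absorbed on the left. So (9) holds as written.

*Step 3: application to $\Psi$.* Take $w=\chi\Psi$, with $\chi(b)$ smooth and supported in the ball. Differentiating the eigenvalue equation gives

$$(-h\Delta_b+K-E)\partial_jw=-(\partial_jK)w-h\,\partial_j[\Delta_b,\chi]\Psi-h(T+\Delta_b)\partial_jw-s\,\partial_j(G^2w).$$

In the norm $\|\cdot\|_-$ the four terms on the right are bounded respectively by constant multiples of

$$\|\nabla_x\Psi\|+1,\qquad 1,\qquad h(\|D\Psi\|+1),\qquad h^{-1/2}\|G\Psi\| .$$

Each of these is $O(1)$, by (6) and (a).

Next, (4) and (6) give $\chi[T,G]\Psi=-2\nabla G\cdot\nabla w+O(1)$ in $L^2$. The operator $\chi(H(h)+sG^2-E)$ is bounded from $L^2$ to the norm $\|\cdot\|_-$, uniformly in $h$. So (7) with $\Gamma=G$ yields

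$$\|\nabla G\cdot\nabla w\|_-\le Ch^{-1}\|G\Psi\|+C .$$

By (9), the same bound holds for $\|\nabla(\chi\Psi)\|$.

Cover the compact set $\{V_0\le E_1\}$ by finitely many such balls, and use a partition of unity. The remaining piece is supported where $V_0\ge E_1$, and has bounded gradient by (a). Together with (6) this gives

$$\|D\Psi\|\le Ch^{-1}\|G\Psi\|+C .$$

By (b), the last constant can be absorbed for small $h$. ∎

We shall move along paths of quadratic forms that are linear in a parameter and have domain $H^1$. Their discrete levels are continuous and piecewise analytic, and the derivatives are given by the Hellmann–Feynman formula [20, Chapter VII]. On each path used, (6) and Lemma 2(a) show that the derivative is $O(h)$ as long as the level is at most $E'$. For small $h$, a level starting at or below $E_*+O(h)$ therefore stays below $E'$, and Lemma 2 applies throughout.

### 3.5 The error as a change of nuclear mass

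Inequality (5) bounds the Born levels from below by those of a penalized Hamiltonian. The next lemma gives a bound in the other direction.

**Lemma 3.** *Let $G$ and $G_1$ be high cut-offs with $G_1G=G$ and $\Pi(1-G)=1-G$. There is a constant $C_0$ such that, for every $S\geq1$,*

$$E_n^\Pi(h)\le\lambda_n\Big(H\big(h+C_0h^2/S\big)+SG_1^2\Big)+C_0h^2/S,\tag{10}$$

*provided that the right side is at most $E'$.*

*Proof.* Let $\lambda$ denote the right side and put $F=1-G$. For $\Psi\in H^1$ write $v_1=G_1\Psi$ and $v=G\Psi=Gv_1$. Since $v=G_1v$,

$$\langle D\Psi,Dv\rangle=\langle Dv_1,Dv\rangle-\langle[T,G_1]\Psi,v\rangle .$$

Hence

$$\|DF\Psi\|^2-\|D\Psi\|^2=\|DFv_1\|^2-\|Dv_1\|^2+2\,{\rm Re}\langle[T,G_1]\Psi,v\rangle .$$

Now $\|DFv_1\|\le\|Dv_1\|+C\|v_1\|$. With (4), this bounds the right side by $C\|v_1\|(\|D\Psi\|+\|\Psi\|)$. Moreover $(1-F^2)(K-\lambda)\ge0$. Therefore

$$\langle F\Psi,(H-\lambda)F\Psi\rangle\le\langle\Psi,(H-\lambda)\Psi\rangle+S\|G_1\Psi\|^2+\frac{C_0h^2}S\big(\|D\Psi\|^2+\|\Psi\|^2\big),$$

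with $C_0$ independent of $S$ and $\lambda$.

The right side is non-positive on the span of the first $n$ eigenvectors of the operator in (10). The map $F$ is injective on this span, because $F\Psi=0$ implies $\langle\Psi,H\Psi\rangle\ge E''\|\Psi\|^2$. The image of the span is admissible in (3). ∎

**Theorem 2.** *Let $V_{\min}<E_*<E_1<\Sigma_*$ and $\Lambda\ge0$. There are constants $c,C,h_0>0$ such that*

$$\boxed{\,E_n(h+ch^2)\ \le\ E_n^\Pi(h)\ \le\ E_n(h+Ch^2)\,}\tag{11}$$

*for all $h<h_0$, in every symmetry sector, for every $n$ with $E_n(h)\le E_*$, and for every $\Pi$ with*

$$\mathbf 1(K\le E_1)\le\Pi\le\mathbf 1(K_e\le\Lambda).$$

*In particular (11) holds for $\Pi_{\rm B}$.*

Replacing $h$ by $h+ch^2$ changes the nuclear masses from $M_a$ to $M_a-cm_a+O(h)$, in units of the electron mass.

*Proof.* For $h'\ge h$ we have $H(h')-V_{\min}\le(h'/h)(H(h)-V_{\min})$. Hence

$$0\le E_n(h')-E_n(h)\le\frac{h'-h}h\big(E_n(h)-V_{\min}\big),\tag{12}$$

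and both outer levels in (11) are at most $E_*+O(h)$.

For the lower bound take $G$ as in (5), and follow the path

$$H\big(h+(1-s)ch^2\big)+sG^2,\qquad0\le s\le1 .$$

The derivative of the $n$th level is $\|G\Psi\|^2-ch^2\|D\Psi\|^2$. By Lemma 2(c) this is non-negative if $c$ is small. So $E_n(h+ch^2)\le\lambda_n(H(h)+G^2)$, and (5) applies.

For the upper bound choose high cut-offs $G=g(K)$ and $G_1=g_1(K)$, with $g=1$ on $[E_1,\infty)$ and $g_1g=g$. Follow the path

$$H\big(h+C_0h^2+(1-s)C_1h^2\big)+sG_1^2+sC_0h^2,\qquad0\le s\le1 .$$

The derivative is $\|G_1\Psi\|^2+C_0h^2-C_1h^2\|D\Psi\|^2$. By Lemma 2(a) and (b) this is non-positive if $C_1$ is large and $h$ is small. The level at $s=1$ is thus at most $E_n(h+(C_0+C_1)h^2)$. By Lemma 3 with $S=1$, it is at least $E_n^\Pi(h)$. ∎

**Corollary.** *Under the hypotheses of Theorem 2 put $\delta_n=E_n^\Pi(h)-E_n(h)$.*

1. *We have $\delta_n\le Ch\,(E_n(h)-V_{\min})$, and $\delta_n/h^2\to\infty$ uniformly as $h\to0$.*
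2. *In the whole space $L^2(\mathbb R^d;\mathfrak h)$, the mean of $\delta_n$ over the levels $E_n(h)\le E_*$ lies between two positive multiples of $h=\kappa^4$.*
3. *Fix $n$, and suppose the Born–Oppenheimer form $E_k(h)=V_{\min}+a_kh^{1/2}+o(h^{1/2})$ holds for $k\le n$, with $a_k>0$. Then $\delta_n$ lies between two positive multiples of $h^{3/2}=\kappa^6$.*

*Proof.* (1) Combine (11) with (12), and with $dE_n/dh=\|D\Psi\|^2$ and Lemma 2(b).

(2) The upper bound follows from part 1. Let $n$ be the number of levels. Take trial functions $\theta(b)\varphi(x)$, where $\varphi$ is a ground state of $K(b_0)$ with $V_0(b_0)<E_*$, and $\theta$ runs over the Dirichlet modes of a small cube about $b_0$. They give $n\ge c'h^{-d/2}$.

Let $\Psi_1,\dots,\Psi_n$ be the first eigenvectors of $H(h+ch^2)$. The variational principle for sums and (11) give

$$\sum_k\delta_k\ge ch^2\sum_k\|\nabla\Psi_k\|^2 .$$

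We bound this sum by the method of Li and Yau [21]. For small $h$, Lemma 2(a) gives $\|F_0\Psi_k\|^2\ge\frac12$. The squared Hilbert–Schmidt norm of $\mathbf 1(|{-i\nabla}|\le\varrho)F_0$ is at most $C\varrho^d$. Splitting at momentum $\varrho$ and using Bessel's inequality,

$$\frac n2\le C\varrho^d+C\varrho^{-2}\sum_k\big(\|\nabla\Psi_k\|^2+1\big).$$

Choose $C\varrho^d=n/4$. The mean of $\|\nabla\Psi_k\|^2+1$ is then at least a positive multiple of $n^{2/d}$, and hence of $h^{-1}$.

(3) Each sum $E_1(h)+\dots+E_k(h)$ is concave in $h$, so its asymptotic form may be differentiated. Subtracting consecutive sums gives $dE_n/dh\sim\frac12a_nh^{-1/2}$. Now use (11). ∎

### 3.6 The lowest levels

In this subsection only, we assume a non-degenerate equilibrium structure:

- $V_{\min}<\Sigma_*$, and the set $\mathcal X$ of minima of $V_0$ is a single orbit of the symmetry group;
- $V_{\min}$ is a simple eigenvalue of $K(b)$ for $b\in\mathcal X$;
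- the Hessian of $V_0$ is positive in the directions normal to $\mathcal X$.

Near $\mathcal X$ let $P=|\varphi\rangle\langle\varphi|$ be the ground-state projection and $Q=1-P$. On $\mathcal X$ put $\nu=(\frac12{\rm Hess}\,V_0)^{1/2}$. The zero-point energy is then $h^{1/2}\,{\rm Tr}\,\nu$.

Let $\Pi=\mathbf 1(K<\tau)$, where $\tau=V_{nn}+\sigma$, the function $\sigma(b)$ is bounded, uniformly continuous and symmetric, and $\inf\tau>V_{\min}$. The choice $\tau=\Sigma$ is allowed, by Appendix A, and gives $\Pi_{\rm B}$. On $\mathcal X$ define the omitted part of the mass tensor,

$$\mathsf M^>_{jk}={\rm Re}\,\Big\langle(\partial_jP)\varphi,\ \frac{\mathbf 1(K>\tau)}{K-V_{\min}}\,(\partial_kP)\varphi\Big\rangle ,$$

and define $\mathsf M^{\ge}$ in the same way with $\mathbf 1(K\ge\tau)$. The two agree unless $\tau$ is an eigenvalue of $K$. We have $(\partial_jP)\varphi=-(K-V_{\min})^{-1}Q(\partial_jK_e)\varphi$, so Lemma 1 shows that $\mathsf M^>$ is *positive definite*.

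**Theorem 3.** *For any level with $E_n(h)=V_{\min}+h^{1/2}\,{\rm Tr}\,\nu+o(h^{1/2})$,*

$$0<2\,{\rm Tr}(\nu\mathsf M^>)\le\liminf_{h\to0}\frac{E_n^\Pi-E_n}{h^{3/2}}\le\limsup_{h\to0}\frac{E_n^\Pi-E_n}{h^{3/2}}\le2\,{\rm Tr}(\nu\mathsf M^\ge).$$

These are the rotational and tunnelling levels of the vibrational ground state.

*Proof.* Take $E_1<\inf\tau$. Let $G=g(K_e-\tilde\sigma(b))$ be a high cut-off, and let $\Psi$ be a normalized eigenvector for the $n$th level $E$ of $H(h)+sG^2$, $0\le s\le S$. Since $E-E_n(h)=O(h)$, the level $E$ has the same asymptotic form as $E_n$. All estimates below are uniform in $s$.

*Step 1: localization.* Put $r={\rm dist}(b,\mathcal X)$. By (6), $\|D\Psi\|=O(h^{-1/4})$. Applying Lemma 2(a) twice with nested scalar cut-offs gives, for each $\varrho>0$,

$$\|\mathbf 1_{r\ge\varrho}D\Psi\|=O(1),\qquad\|\mathbf 1_{r\ge\varrho}\Psi\|=O(h).$$

Let $u=\chi\Psi$, where $\chi=1$ near $\mathcal X$ and has small support. Since $\langle\Psi,(V_0-V_{\min})\Psi\rangle\le E-V_{\min}$, we have $\|ru\|=O(h^{1/4})$. Splitting at $r=\varrho$ shows that, for continuous $\theta$ vanishing on $\mathcal X$,

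$$\|\theta ru\|=o(h^{1/4}),\qquad\|\theta Du\|=o(h^{-1/4}).\tag{13}$$

Let $\bar b$ be the point of $\mathcal X$ nearest to $b$, and put $U(b)=\frac12(b-\bar b)\cdot\nu(\bar b)(b-\bar b)$. Then $|\nabla U|^2=V_0-V_{\min}+o(r^2)$, and ${\rm Hess}\,U=\nu$ on $\mathcal X$. Consequently

$$\begin{aligned}\|(h^{1/2}\nabla+\nabla U)u\|^2&=h\|\nabla u\|^2+\||\nabla U|u\|^2-h^{1/2}\langle u,(\Delta U)u\rangle\\&\le E-V_{\min}-h^{1/2}\,{\rm Tr}\,\nu+o(h^{1/2})=o(h^{1/2}).\end{aligned}\tag{14}$$

*Step 2: the excited component.* Put $w=Qu$. By Lemma 2(a), $\|w\|=O(h^{3/4})$. Equations (7), (4) and (14) give

$$(H(h)+sG^2-E)w=2h\nabla P\cdot\nabla u+O(h)=-2h^{1/2}z+o(h^{3/4}),$$

where $z=(\nabla U\cdot\nabla P)Pu$ lies in the range of $Q$. By (13), $\|z\|=O(h^{1/4})$ and $\|Dz\|=o(h^{-1/4})$.

On the support of $\chi$ the operator $B=(K+sG^2+P-V_{\min})^{-1}$ is bounded and continuously differentiable. With $w_0=-2h^{1/2}Bz$ we obtain

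$$(H(h)+sG^2-E)(w-w_0)=-hTw_0+o(h^{3/4}).$$

Take the scalar product with $w-w_0$, which lies in the range of $Q$, where $K-E$ has a positive lower bound. This gives

$$\|w-w_0\|\le Ch^{1/2}\|Dw_0\|+o(h^{3/4})=o(h^{3/4}).$$

Since $G\Psi=Gw+O(h)$,

$$\|G\Psi\|^2=4h\sum_{j,k}\langle u,\mathsf m^s_{jk}\,\partial_jU\,\partial_kU\,u\rangle+o(h^{3/2}),$$

where $\mathsf m^s_{jk}(b)={\rm Re}\langle(\partial_jP)\varphi,G^2B^2(\partial_kP)\varphi\rangle$. Use (14) to replace $(\partial_kU)u$ by $-h^{1/2}\partial_ku$, and integrate by parts. Because $u$ concentrates on $\mathcal X$, where ${\rm Tr}(\nu\mathsf m^s)$ is constant by symmetry,

$$\|G\Psi\|^2=2h^{3/2}\,{\rm Tr}(\nu\mathsf m^s)+o(h^{3/2}).$$

*Step 3: integration.* The Hellmann–Feynman formula now yields

$$\lambda_n(H(h)+SG^2)-E_n(h)=2h^{3/2}\int_0^S{\rm Tr}(\nu\mathsf m^s)\,ds+o(h^{3/2}).\tag{15}$$

At a spectral value $\xi>0$ of $K-V_{\min}$,

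$$\int_0^S\frac{g^2\,ds}{(\xi+sg^2)^2}=\frac1\xi-\frac1{\xi+Sg^2},$$

which increases to $\mathbf 1(g>0)/\xi$ as $S\to\infty$.

Fix a small $\delta>0$, and obtain $\tilde\sigma$ by mollifying $\sigma$ with a radial kernel. For the lower bound choose $G$ with $G\Pi=0$ and with $g>0$ wherever $K>\tau+\delta$. Then $E_n^\Pi\ge\lambda_n(H+SG^2)$, and (15) applies.

For the upper bound choose $G$ and $G_1$ as in Lemma 3, both vanishing where $K\le\tau-\delta$. Combine (10) with (15) for $G_1$. By (12), the change of $h$ in (10) costs $O(h^{3/2}/S)$, with a constant independent of $S$.

In both cases let $h\to0$, then $S\to\infty$, then $\delta\to0$. ∎

## 4. Discussion

The conclusion of [2] about Born's equations is thus a theorem, and it holds in a stronger form than was claimed. There is no molecule, and no bound level, for which the coupled surfaces give the exact energy. Electronic functions of bounded clamped-nuclei energy have the cusp appropriate to an infinitely heavy nucleus, whereas the true cusp involves the reduced mass.

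The upper bound in (11) shows that the failure is a controlled one. The nuclei are quantum particles throughout its proof, and permutation symmetry is respected. The clamped-nuclei Hamiltonian enters only through the choice of a variational subspace. The continuous spectrum of $H^{\rm elec}$ is no obstacle to this; indeed it is what gives Lemma 2(b).

For calculations, the results mean that adding surfaces cannot improve the order of the error. Taking $\sigma=\max\{V_{\min}+\delta-V_{nn},-\lambda_0-1\}$ with small $\delta>0$ in Theorem 3 gives the one-surface adiabatic approximation, with the full mass tensor in the coefficient. Including every other surface removes only the discrete part of that tensor, and a strictly positive part remains. Methods that work with the full reduced resolvent, such as [8, 11, 14], retain the continuum contribution and are not subject to this bound.

Several questions remain open. The constant $c$ comes from a compactness argument and $h_0$ is not estimated, so at physical masses we have proved the strict inequality of Theorem 1 but no numerical bound. Theorem 2 is not claimed uniformly up to dissociation. Proposition 1 says nothing above $\Sigma_{\rm ion}$. Finally, nothing here bears on the separate question, raised in [2], of how isomers are to be recognized in the eigenstates of an isolated molecule.

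## Appendix

### A. Differentiability of cut-offs

Smoothness of electronic projections is usually obtained by Hunziker's distortion [22]. We need only two derivatives, and these can be found directly.

**Lemma A.** *Every cut-off $\Gamma$ is twice continuously differentiable in norm. The commutators $[D_j,\Gamma]$ and $[D_k,[D_j,\Gamma]]$ are bounded uniformly in $b$.*

*Proof.* Regard $K_e$ as a function of $(R_1,\dots,R_A)\in\mathbb R^{3A}$. Translating all electrons is equivalent to translating all nuclei in the opposite direction. Each $[D_j,\cdot\,]$ therefore acts on $K_e$ as a directional derivative in these variables.

Let $v_R=|x-R|^{-1}$. Split $|x|^{-1}$ into a function in $L^2\cap L^{3/2}$ and a bounded uniformly continuous function. Sobolev's inequalities then show that $v_R$ is bounded and norm continuous in $R$ as a map $H^2\to L^2$, $H^1\to H^{-1}$ and $L^2\to H^{-2}$.

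Since $\partial_Rv_R=-[\partial_x,v_R]$, the first derivatives of $K_e$ are bounded and norm continuous as maps $H^2\to H^{-1}$ and $H^1\to H^{-2}$. The second derivatives are bounded and norm continuous as maps $H^2\to H^{-2}$.

By Hardy's inequality the first derivatives are also bounded from $H^1$ to $H^{-1}$. In particular $K_e$ is uniformly Lipschitz as a form, so the bounded function $\Sigma-V_{nn}$ is uniformly continuous.

The resolvent $\mathcal R=(K_e-\zeta)^{-1}$ maps $H^k$ to $H^{k+2}$ for $-2\le k\le0$, with norm $O(|{\rm Im}\,\zeta|^{-1})$ for bounded $\zeta$. Hence

$$\partial\mathcal R=-\mathcal R(\partial K_e)\mathcal R,$$

$$\partial\partial'\mathcal R=\mathcal R(\partial K_e)\mathcal R(\partial'K_e)\mathcal R+\mathcal R(\partial'K_e)\mathcal R(\partial K_e)\mathcal R-\mathcal R(\partial\partial'K_e)\mathcal R$$

are norm continuous on $L^2$, with norms $O(|{\rm Im}\,\zeta|^{-3})$.

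On the spectrum of $K_e$, the function $\gamma$ is the sum of a function of $b$ and a function compactly supported in $\lambda$. The Helffer–Sjöstrand formula [23, §2.2] applied to the latter completes the proof. ∎

If $K_e\varphi=e\varphi$, then $(\partial\mathcal R)\varphi=-(e-\zeta)^{-1}\mathcal R(\partial K_e)\varphi$. The same formula then gives

$$\big(\partial g(K_e)\big)\varphi=\frac{g(K_e)-g(e)}{K_e-e}\,(\partial K_e)\varphi ,$$

as used in Lemma 1.

### B. Expansions at a coalescence

We use the following result of Fournais, M. and T. Hoffmann-Ostenhof and Østergaard Sørensen [24, Theorem 1.4 and Remark 1.6].

*Let $u$ be a local $H^1$ solution of the Schrödinger equation for Coulomb particles of arbitrary positive masses, or for electrons in the field of fixed nuclei. Near a point at which exactly one pair coincides, $u=u^{(1)}+|x|u^{(2)}$. Here $x$ is the relative position of the pair, and $u^{(1)},u^{(2)}$ are real analytic in all coordinates.*

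It applies to an eigenfunction of $H(h)$, viewed as a translation-invariant function of the laboratory coordinates. A non-zero eigenfunction is analytic on the connected complement of the collision set, so it cannot vanish identically near a coalescence.

More generally, let $u=|x|^{-q}(u^{(1)}+|x|u^{(2)})$, with $q$ an integer and $u^{(1)},u^{(2)}$ analytic. Taylor expansion in $x$ writes $u$ as a series of terms homogeneous in $x$, which can be differentiated term by term. Each term splits by parity into an ordinary and an anomalous part.

**Lemma B.** *Fix $b$, and let $u$ have this form near a simple electron–nucleus coalescence. Suppose its expansion starts with a term $u_k$ whose anomalous part is not identically zero. Then $u$ is not the restriction of a vector in the domain of all powers of $K_e(b)$.*

*Proof.* The term $-\frac12\Delta_x$ of $K_e$ lowers the degree by two, and every other term lowers it by at most one. So the expansion of $K_e^ju$ starts with $(-\frac12\Delta_x)^ju_k$, in degree $k-2j$.

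The Laplacian preserves the splitting into ordinary and anomalous parts. It is injective on anomalous functions of non-negative degree, because a harmonic homogeneous function of non-negative degree on $\mathbb R^3\setminus\{0\}$ is a polynomial.

For some $j\ge0$, therefore, $K_e^ju$ has a non-zero leading term of degree at most $-1$. Its radial derivative has degree at most $-2$ and is not locally square integrable. Thus $K_e^ju\notin H^1_{\rm loc}$, whereas the domain of $K_e$ is contained in $H^1$. ∎
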